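\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\lab}{\ell_{\mathrm{ab}}}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Heat kernel asymptotics at the sub-Riemannian cut locus with optimal exponential remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barilari, Boscain and Neel found the leading term of the sub-Riemannian heat kernel at cut points reached by a Morse--Bott family of minimizers. We estimate the remainder of the full expansion uniformly in the order, for every smooth structure. If the structure is Gevrey of order $s$, the expansion is Gevrey of order $2s-1$, which is optimal. If it is analytic, Borel summation recovers the kernel up to the Gaussian factor of the next geodesic or abnormal length. For analytic structures we also remove the Morse--Bott hypothesis and describe the contribution of all geodesics shorter than the shortest abnormal curve. A variant of the bi-Heisenberg group shows that this range cannot be enlarged.
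\end{abstract}

\maketitle

\section{Introduction}

On the vertical axis of the Heisenberg group the heat kernel is an elementary function, and it shows much more than a leading term. The circle of minimizing geodesics accounts for the kernel up to an exponentially small error, whose size is dictated by the next shortest geodesics. The purpose of this paper is to determine how far this holds on general sub-Riemannian manifolds.

Let $M$ be a complete sub-Riemannian manifold of dimension $n$, with a smooth volume and heat kernel $p_t$. Fix $x\ne y$ and put $d=d(x,y)$. Building on \cite{Mol,BA,BBN12}, Barilari, Boscain and Neel \cite{BBN} proved that
\begin{equation}\label{e:bbn}
P(t):=t^{(n+r)/2}e^{d^2/4t}p_t(x,y)=C_0+O(t),\qquad C_0>0,
\end{equation}
when the minimizers from $x$ to $y$ are strongly normal and form an $r$-dimensional manifold, along which the differential of the exponential map has an $r$-dimensional kernel.

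Expansions to every order were obtained by Inahama and Taniguchi \cite{IT}, by Ludewig \cite{Lud} in the Riemannian case, and by Neel and Sacchelli \cite{NS}. The last paper also discusses the fractional powers and logarithms produced by degenerate analytic singularities. These expansions have remainders $O(t^J)$, with no control of the dependence on $J$.

More precise information is available in special settings. For nearby points of an analytic Riemannian manifold the series is Gevrey of order one; see Li, Li and Tang \cite{LLT}. This is the counterpart of the convergence of Hadamard's wave parametrix. Borel summability was studied by Harg\'e \cite{Har} for Euclidean Schr\"odinger operators, and by Tang \cite{Tang} for isotropic Heisenberg groups, from the explicit kernel. Here we treat arbitrary structures, including at the cut locus.

\subsection{Structure of the paper}
The results are stated in the next subsection. Section \ref{s:def} contains definitions and three lemmas. In Section \ref{s:heat} we reduce the heat kernel to a finite-dimensional integral and prove Theorems \ref{t:smooth}--\ref{t:global}. Section \ref{s:bi} concerns the bi-Heisenberg group. In Section \ref{s:sharp} we prove optimality.

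\subsection{Description of the results}
Let $H$ be the sub-Riemannian Hamiltonian and $\exp_x:T_x^*M\to M$ the exponential map at time one. The normal geodesics of length $\ell$ from $x$ to $y$ correspond to
\[
\OO_\ell=\{\lambda\in T_x^*M: 2H(\lambda)=\ell^2,\ \exp_x\lambda=y\}.
\]
We call $\ell$ \emph{clean of dimension $r$} if $\OO_\ell$ is a nonempty $r$-dimensional submanifold on which $\dim\ker D\exp_x=r$. For $\ell=d$ these are hypotheses (i) and (ii) of the main theorem of \cite{BBN}.

Let $\lab\in[d,\infty]$ be the least length of an abnormal curve from $x$ to $y$. Thus $\lab>d$ means that no minimizer is abnormal, which follows from strong normality.

Regularity is measured by a log-convex sequence $(m_j)$ with $m_0=m_1=1$; see Definition \ref{d:class}. \emph{Every} smooth structure with a smooth volume is of class $(m_j)$ for some such sequence. The Gevrey class of order $s\ge1$ corresponds to $m_j=j!^{s-1}$, and the analytic class to $s=1$.

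\begin{theorem}[Remainders of all orders]\label{t:smooth}
Let the structure be of class $(m_j)$. Assume that $\lab>d$ and that $d$ is clean of dimension $r$. Then there are real numbers $C_0>0,C_1,C_2,\dots$, a constant $A$ and an integer $c$ such that
\[
\Big|P(t)-\sum_{j<J}C_jt^j\Big|\le A^{J+1}J!\,m_{2J+c}\,t^J\qquad\text{for all }J\ge0,\ 0<t\le1.
\]
\end{theorem}

The case $J=1$ is \eqref{e:bbn}. In the Gevrey class of order $s$ the bound becomes $A^{J+1}J!^{2s-1}t^J$, with another $A$. The best choice of $J$ then leaves an error $O(\exp(-\gamma t^{-1/(2s-1)}))$ with $\gamma>0$.

In the analytic case we identify the exponential rate. Put
\[
\ell_1=\min\big(\lab,\ \inf\{\ell>d:\OO_\ell\ne\emptyset\}\big),\qquad \delta_*=(\ell_1^2-d^2)/4 .
\]

\begin{theorem}[Borel summation]\label{t:borel}
In Theorem \ref{t:smooth}, let the structure be analytic. Then $\delta_*>0$, and $b(\zeta)=\sum_jC_j\zeta^j/j!$ converges near $0$ and continues analytically along $[0,\delta_*)$. For every $0<\delta<\delta_*$,
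\begin{equation}\label{e:borel}
P(t)=\frac1t\int_0^\delta e^{-\zeta/t}b(\zeta)\,d\zeta+O(e^{-\delta/t}).
\end{equation}
\end{theorem}

The next theorem needs no cleanness and continues past $\ell_1$. We write $\tO(g)$ for $O(t^{-\nu}g)$ with some $\nu$, as $t\to0$.

\begin{theorem}[All geodesics below the abnormal length]\label{t:global}
Let the structure be analytic and let $d<L<\lab$. Then $\mathcal L=\{\ell<L:\OO_\ell\neq\emptyset\}$ is finite. There are a positive integer $\kappa$ and a bounded function $B$, vanishing on $[0,d^2/4)$, such that
\begin{equation}\label{e:global}
p_t(x,y)=t^{-\kappa-1/2}\int_0^{L^2/4}e^{-E/t}B(E)\,dE+\tO(e^{-L^2/4t}),
\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] $B$ is analytic on $(0,L^2/4)$ outside the points $\ell^2/4$, $\ell\in\mathcal L$.
\item[(b)] For $\ell\in\mathcal L$ and small $\zeta>0$, each of $B(\ell^2/4\pm\zeta)$ is a polynomial in $\log\zeta$ whose coefficients are convergent power series in a root of $\zeta$.
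\item[(c)] Suppose that $\ell\in\mathcal L$ is clean of dimension $r$ and that its geodesics all have Morse index $\iota$. Put $a=\kappa-(n+r+1)/2$. Then $a>0$ and
\[
B(\ell^2/4+\zeta)=\beta_0(\zeta)+e_a(\zeta)\beta_1(\zeta),
\]
with $\beta_0,\beta_1$ analytic near $0$ and $\beta_1(0)\ne0$. For even $\iota$, $e_a=\zeta_+^a$. For odd $\iota$, $e_a=\zeta^a\log|\zeta|$ if $a\in\mathbb Z$, and $e_a=\zeta_-^a$ otherwise.
\end{itemize}
\end{theorem}

Hence, however degenerate the non-abnormal minimizers are, the formal expansion of $p_t(x,y)$ determines it up to $O(e^{-L^2/4t})$ for all $L<\ell_1$. On Riemannian and contact manifolds $\lab=\infty$, so the theorem applies to all $x\neq y$ and all $L>d$.

It is natural to ask whether analyticity or the restriction $L<\lab$ can be dropped. Neither can.

\begin{theorem}[Optimality]\label{t:sharp}\leavevmode
\begin{itemize}
\item[(i)] For every $s\ge1$ there is a Gevrey structure of order $s$ satisfying the hypotheses of Theorem \ref{t:smooth}, with $|C_j|\ge\gamma^{j+1}j!^{2s-1}$ for all $j$ and some $\gamma>0$.
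\item[(ii)] In Theorem \ref{t:borel}, suppose that $\ell_1<\lab$ is clean, with constant index. If $\delta>\delta_*$, no analytic function $b$ on $[0,\delta]$ satisfies \eqref{e:borel}.
\item[(iii)] There are analytic structures of step two, with points $x\ne y$ and $\lab<\infty$, for which no representation \eqref{e:global} satisfying \textup{(a)} and \textup{(b)} exists for any $L>\lab$ and any finite set $\mathcal L$. This occurs both with $\lab=d$ and with $\lab>d$.
\end{itemize}
\end{theorem}

We use the Laplace method on Wiener space, localized by rough paths as in \cite{IT}. The additional idea is to retain a large number $N$ of modes of the noise and to integrate out only the others. The derivatives of the integrand obey estimates whose growth rate does not depend on $N$, while the Gaussian tails of the other modes improve with $N$. In the analytic case, the resulting amplitude therefore has a Borel transform that converges on an arbitrarily large disc. What remains is a finite-dimensional Laplace integral, which we study through the level sets of its phase, as in \cite{Mal}.

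\section{Basic definitions}\label{s:def}

We refer to \cite{ABB} for sub-Riemannian geometry. The manifold $M$ is connected. We fix a real-analytic atlas, which every smooth manifold admits, and a proper analytic embedding $M\subset\R^D$ \cite{Gra}.

The structure is given by smooth bracket-generating vector fields $X_1,\dots,X_k$, not necessarily independent. A distribution with a metric has such a generating family, of the same regularity. Indeed, let $\Pi$ be the Euclidean projection of $\R^D$ onto the distribution, and take the columns of $(\Pi\Pi^*)^{-1/2}\Pi$, where the adjoint uses the given metric. Adding a zero field if necessary, we assume that $k$ is odd. The volume is denoted by $\mu$.

\begin{definition}\label{d:class}
The structure is \emph{of class $(m_j)$} if, on compact subsets of analytic charts, the derivatives of order $j$ of the $X_i$ and of the density of $\mu$ are bounded by $C^{j+1}j!\,m_j$.

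A family of smooth maps between open subsets of Banach spaces is \emph{tame} if $\|D^j\varphi\|\le C^{j+1}j!\,m_{j+c}$ for all $j\geq0$, with $C$ and $c$ common to the family.
\end{definition}

The following stability properties are classical; compare \cite{Yam}.

\begin{lemma}\label{l:tame}
Derivatives, products and compositions of tame families are tame. So are inverses, provided that they and their first derivatives are uniformly bounded. The new constants depend only on the old ones and on these bounds. Only differentiation increases $c$, and it does so by one.
\end{lemma}

\begin{proof}
Derivatives are immediate, and products are compositions with bilinear maps. Fix $j\ge2$ and put $\varrho=(m_{1+c}/m_{j+c})^{1/(j-1)}$. Log-convexity gives $m_{i+c}\le m_{1+c}\varrho^{1-i}$ for $1\le i\le j$. So the Taylor polynomial of degree $j$ of
\[
u\mapsto\varrho^{-1}\big(\varphi(u_0+\varrho u)-\varphi(u_0)\big)
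\]
satisfies analytic bounds independent of $j$. This rescaling commutes with composition and inversion. By the method of majorants, the $j$th derivative at $0$ of the rescaled composite or inverse is at most $C^jj!$. Scaling back multiplies it by $\varrho^{1-j}\le m_{j+c}$.
\end{proof}

\subsection{The endpoint map}
Let $\HH=L^2([0,1],\R^k)$, with norm $|\cdot|$. For $u\in\HH$ let $\gamma_u$ solve $\dot\gamma=\sum u_iX_i(\gamma)$, $\gamma(0)=x$. Put $F(u)=\gamma_u(1)$ and $\mathcal E(u)=|u|^2/4$. Then
\[
\lab=\inf\{|u|:F(u)=y,\ DF(u)\text{ is not onto}\}.
\]
For $\lambda\in T_x^*M$ let $u(\lambda)$ be the control of the normal geodesic with initial covector $\lambda$. Its Morse index is that of $\mathcal E|_{F^{-1}(y)}$ at $u(\lambda)$. We recall a standard fact.

\begin{lemma}\label{l:hess}
For $\ell<\lab$, the map $\lambda\mapsto u(\lambda)$ is immersive along $\OO_\ell$. It maps $\OO_\ell$ homeomorphically onto the critical set of $\mathcal E|_{F^{-1}(y)}$ at level $\ell^2/4$. The nullity at $u(\lambda)$ is $\dim\ker D_\lambda\exp_x$.
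\end{lemma}

\begin{proof}
Transport $\lambda$ by the flow of $u$ to a covector $\lambda(s)$, and set $\Xi(u,\lambda)_i(s)=\langle\lambda(s),X_i(\gamma_u(s))\rangle$. Thus $\Xi(u,\lambda)=DF(u)^*\lambda(1)$. If $DF(u)$ is onto, $\Xi(u,\cdot)$ is an isomorphism onto $(\ker DF(u))^\perp$. Hence $u$ is critical exactly when $u=\Xi(u,\lambda)$, that is $u=u(\lambda)$, for a unique $\lambda$. This $\lambda$ depends continuously on $u$.

The Hessian is the form of $I-\partial_u\Xi$ on $\ker DF(u)$. Since $\partial_u\Xi$ is a Volterra operator, $I-\partial_u\Xi$ is invertible, and $Du(\lambda)=(I-\partial_u\Xi)^{-1}\Xi(u,\cdot)$ is injective. The kernel of the Hessian is therefore $\ker DF(u)\cap\operatorname{im}Du(\lambda)$. Finally, $\exp_x\lambda=F(u(\lambda))$.
\end{proof}

\subsection{The sub-Laplacian and its diffusion}
The sub-Laplacian is $\Delta=\sum X_i^2+X_0$, with $X_0=\sum(\operatorname{div}_\mu X_i)X_i$, and $p_t$ is the kernel of $e^{t\Delta}$. For compact $U$ and any $l$, H\"ormander's subelliptic estimates give $\|\varphi\|_{C^l(U)}\le C\|(1-\Delta)^\nu\varphi\|_{L^2}$ for some $\nu$. By the spectral theorem and $p_t(x,\cdot)=e^{t\Delta/2}p_{t/2}(x,\cdot)$, it follows that
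\begin{equation}\label{e:poly}
\|p_t(x,\cdot)\|_{C^l(U)}=\tO(1).
\end{equation}
Put $\eps=\sqrt{2t}$. If $W$ is a Brownian motion in $\R^k$, then $p_t(x,\cdot)\mu$ is the law of $\xi_1$, where
\[
d\xi=\eps\sum X_i(\xi)\circ dW^i+\tfrac12\eps^2X_0(\xi)\,ds,\qquad\xi_0=x.
\]

For $h\in\HH$ let $|h|_*$ be the $3/2$-variation norm of its primitive. Then
\begin{equation}\label{e:star}
|h|_*\le|h|,\qquad |h|_*\le\Big(2\sup_s\Big|\int_0^sh\Big|\Big)^{1/3}|h|^{2/3}.
\end{equation}
In particular, closed balls of $\HH$ are compact for $|\cdot|_*$.

For a geometric $5/2$-rough path $\omega$, let $\rho=\rho(\omega)$ be one plus its homogeneous $5/2$-variation norm. Write $\omega+h$ for its translate by the primitive of $h$. As $2/5+2/3>1$, Young's estimate gives a constant $K_0\geq1$ with \cite[Ch.~9]{FV}
\begin{equation}\label{e:transl}
\rho(\omega+h)\le K_0\big(\rho(\omega)+|h|_*\big).
\end{equation}

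Fix $L_3>0$. Extend $X_0,\dots,X_k$ by an analytic retraction onto $M$. Multiply them by a compactly supported cutoff equal to one on a neighborhood $\mathcal N\subset\R^D$ of the closed sub-Riemannian ball of center $x$ and radius $L_3$. Let $\Phi_\omega(g,\theta)=Y_1$, where
\begin{equation}\label{e:rde}
dY=\sum X_i(Y)\big(g_i\,ds+\theta\rho^{-1}d\omega^i\big)+\tfrac12\theta^2\rho^{-2}X_0(Y)\,ds,\qquad Y_0=x.
\end{equation}
The solution exists, is unique and is continuous in $\omega$ \cite[Ch.~10, 12]{FV}. By smooth approximation it stays in $M$.

\begin{lemma}\label{l:ito}
There is $\theta_1>0$ with the following property. Consider the set where $|\theta|<\theta_1$ and $|g-u|_*<\theta_1$ for some $|u|\le L_3$. On this set the solution of \eqref{e:rde} stays in $\mathcal N$, and the maps $\Phi_\omega$ form a tame family, indexed by $\omega$, for the norm $|g|_*+|\theta|$. In particular $\Phi_\omega(g,0)=F(g)$ there.
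\end{lemma}

\begin{proof}
We use controlled paths \cite{Gub} and the implicit function theorem, as in \cite{CL}. Let $\bar\omega$ be the dilate of $\omega$ by $1/\rho$; its norm is at most one. Consider pairs $(Y,Y')$ with increments $Y_{s,s'}=Y'_s\bar\omega_{s,s'}+R_{s,s'}$, normed by
\[
|Y_0|+|Y_0'|+\|Y'\|_{5/2\text{-var}}+\|R\|_{3/2\text{-var}}.
\]
On this Banach space the following bounds hold, with constants independent of $\omega$. Multiplication is bounded, and Taylor's formula gives $\|\varphi(Y)\|\le C\|\varphi\|_{C^2}(1+\|Y\|)^2$. Integration against $\bar\omega$ is bounded by the sewing lemma, since $2/3+2/5>1$ and $3\cdot2/5>1$. Young's estimate gives $\|\int Yg\,ds\|\le C\|Y\||g|_*$, so $g$ may range in the $|\cdot|_*$-completion of $\HH$.

The $j$th derivative of $Y\mapsto X_i(Y)$ is multiplication by $D^jX_i(Y)$. Hence \eqref{e:rde} reads $Y=\mathcal M(Y,g,\theta)$, where $\mathcal M$ is tame on a ball of fixed radius about $(\gamma_u,u,0)$, uniformly in $\omega$ and $|u|\le L_3$. At this point $\partial_Y\mathcal M$ is the Volterra operator $U\mapsto\int\sum u_iDX_i(\gamma_u)U\,ds$. Its $j$th power has norm at most $C^j/(j-1)!$, so $(I-\partial_Y\mathcal M)^{-1}$ is uniformly bounded.

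The inverse function theorem therefore applies to $(Y,g,\theta)\mapsto(Y-\mathcal M,g,\theta)$ on balls of a uniform radius. The inverse is tame by Lemma \ref{l:tame}.
\end{proof}

Consequently $F$ and $DF$ are $|\cdot|_*$-continuous on balls of $\HH$. The infimum defining $\lab$ is thus attained when it is finite.

\section{Small time asymptotics of the heat kernel}\label{s:heat}

All three positive results follow from one reduction. It plays the role of the integral over midpoints in Molchanov's method.

\begin{proposition}\label{p:red}
Let $d<L<\lab$. There are $C_*\ge1$, $\theta_0\ge1/C_*$ and $c$ such that, for every $\Lambda>C_*$,
\begin{equation}\label{e:red}
p_t(x,y)=t^{-N/2}\int_Ze^{-f(z)/t}\,\E\big[\mathbf 1_{\eps\rho\le\theta_0}G(z,\eps\rho)\big]\,dz+O(e^{-L^2/4t}),
\end{equation}
where the following objects may depend on $\Lambda$ but not on $t$.
\begin{itemize}
\item[(i)] $N>2n$ is odd. The set $Z$ is open and relatively compact in an $(N-n)$-dimensional submanifold of $\R^N$, and $dz$ is its Euclidean volume. Both $Z$ and $f:Z\to[d^2/4,\infty)$ are tame in finitely many charts, and $\{f\le L^2/4\}$ is compact.
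\item[(ii)] The critical values of $f$ up to $L^2/4$ are the numbers $\ell^2/4$ with $\ell\le L$ and $\OO_\ell\ne\emptyset$. If $\ell$ is clean of dimension $r$, the critical set at that level is a Morse--Bott manifold of dimension $r$, with the same indices as the geodesics.
\item[(iii)] $\rho\ge1$ is a random variable with $\E e^{\Lambda\rho^2}<\infty$, and $G$ is a random function on $Z\times[-\theta_0,\theta_0]$ with $G(z,0)>0$. The law of $(\rho,G)$ is invariant under $\theta\mapsto-\theta$. In the above charts,
\begin{equation}\label{e:G}
\|D^jG\|\le C_\Lambda\,C_*^j\,j!\,m_{j+c}\,e^{C_*\rho^2}\qquad(j\ge0).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Fix $L<L_1<L_2<L_3<\lab$. Near $y$ use an analytic chart in which $y=0$ and the density $\mu'$ of $\mu$ satisfies $\mu'(0)=1$.

Let $N$ be a large odd multiple of $k$. Let $V\subset\HH$ be the $N$-dimensional space of controls that are constant on each of $N/k$ equal intervals. By \eqref{e:star},
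\[
|h|_*\le\sigma|h|\quad\text{for }h\in V^\perp,\qquad\sigma=2(k/N)^{1/6}.
\]
Below, \emph{uniform} means independent of $N$, $t$ and the rough path. We fix $N$ after all the uniform constants.

\smallskip
\emph{Step 1: a tube of uniform width.}
The set $\mathcal K=\{|u|\le L_3,\ F(u)=0\}$ is $|\cdot|_*$-compact, so $DF\,DF^*$ is uniformly positive on it. By Lemma \ref{l:ito}, $\|DF|_{V^\perp}\|=O(\sigma)$. Thus, for large $N$, the map $T_z=DF(z)|_V$ has a uniformly bounded right inverse $R_z=T_z^*(T_zT_z^*)^{-1}$ for $z$ in a fixed $|\cdot|_*$-neighborhood of $\mathcal K$. Put
\[
Z=\{z\in V:F(z)=0,\ |z|<L_2\},\qquad\Theta(z,\eta)=z+R_z\eta\quad(\eta\in\R^n,\ |\eta|<\eta_0).
\]
For $z,z'\in Z$, Taylor's formula gives $|T_z(z'-z)|\le C|z'-z|^2$. For a uniform small $\eta_0$ we get
\[
\langle\Theta(z,\eta)-\Theta(z',\eta'),z-z'\rangle\ge\tfrac12|z-z'|^2 .
\]
Also $\eta=T_z(\Theta-z)$. So $\Theta$ is injective with a locally Lipschitz inverse, and it is a diffeomorphism onto an open subset of $V$. Its Jacobian $\operatorname{jac}(z,\eta)>0$ is a polynomial in $\eta$.

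There is a uniform $\eta_1>0$, depending on $\eta_0$, such that
\begin{equation}\label{e:tube}
v\in V,\quad|v|\le L_1,\quad|F(v)|\le\eta_1\quad\Longrightarrow\quad v\in\operatorname{im}\Theta.
\end{equation}
Indeed, by compactness such a $v$ is $|\cdot|_*$-close to $\mathcal K$. The inverse function theorem then gives a zero of $F|_V$ within $C|F(v)|$ of $v$. A nearest zero $z$ lies in $Z$ and satisfies $v-z\perp\ker T_z$. Hence $v-z=R_z\eta$ with $|\eta|\le C\eta_1$.

\smallskip
\emph{Step 2: the phase.}
For $z\in Z$ and $h\in V^\perp$ consider
\begin{equation}\label{e:eta}
\eta\longmapsto\Phi_\omega(\Theta(z,\eta)+h,\theta).
\end{equation}
At $(\eta,h,\theta)=0$ its value is $0$ and its differential is the identity. Shrink $\eta_0$, and then choose a uniform $\theta_0$ and a uniform ball $U$ about $0$. For $|h|_*,|\theta|\le\theta_0$, we can arrange that the differential of \eqref{e:eta} is within $1/2$ of the identity on $|\eta|<\eta_0$, and that its image contains $U$. We also require
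\begin{equation}\label{e:small}
|v|\le L_1,\quad|\theta|\le\theta_0,\quad\Phi_\omega(v,\theta)\in U\quad\Longrightarrow\quad|F(v)|\le\eta_1.
\end{equation}
Let $\eta=\eta(z,h,\theta,y')$ be the unique preimage of $y'\in U$ under \eqref{e:eta}, and set
\[
S=\tfrac14|\Theta(z,\eta)|^2,\qquad K=\operatorname{jac}(z,\eta)\det\partial_{y'}\eta>0.
\]

The function $S_0(z,h)=S(z,h,0,0)$ does not depend on $\omega$. For large $N$ it is defined for $|h|\le L_3$. Its gradient in $h\in V^\perp$ is $O(\sigma)$ and its Hessian is $O(\sigma^2)$. Hence $S_0+|h|^2/4$ is strongly convex in $h$. By contraction it has a unique critical point
\begin{equation}\label{e:hz}
h_z=-2\nabla_hS_0(z,h_z),\qquad|h_z|=O(\sigma).
\end{equation}
Define $f(z)=S_0(z,h_z)+|h_z|^2/4$. Then $f(z)=|z|^2/4+O(\sigma)$, so $\{f\le L^2/4\}$ is compact. All these constructions extend to a neighborhood of $\overline Z$, and are tame by Lemma \ref{l:tame}.

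The map $(z,h)\mapsto\Theta(z,\eta(z,h,0,0))+h$ is a diffeomorphism onto an open subset of $F^{-1}(y)$. This subset contains every $u\in F^{-1}(y)$ with $|u|\le L$. Indeed, the projection $v$ of $u$ on $V$ has $F(v)=O(\sigma)$, so \eqref{e:tube} applies. In these coordinates $\mathcal E=S_0+|h|^2/4$. Minimizing over the strongly convex variable $h$ preserves critical points, critical values, indices and nullities. With Lemma \ref{l:hess}, this proves (i) and (ii).

\smallskip
\emph{Step 3: the other modes are small.}
Write $\eps W=\int_0^\cdot v+\eps\omega$, where $\int_0^\cdot v$ is the piecewise linear interpolation of $\eps W$ on our partition. Then $v\in V$ has density $(4\pi t)^{-N/2}e^{-|v|^2/4t}$. The Gaussian process $\omega$ is independent of $v$ and has Cameron--Martin space $V^\perp$. We write $\omega(h)=\int h\,d\omega$.

Let $\omega_j$ be the piecewise linear interpolations of $\omega$ along dyadic refinements. They converge almost surely as rough paths \cite[Ch.~13]{FV}, and the resulting lift commutes with translations by $V^\perp$. By the Wong--Zakai theorem, $\xi_1=\Phi_\omega(v,\eps\rho)$ whenever the solution of \eqref{e:rde} stays in $\mathcal N$.

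We argue as in \cite{FO}. If $\rho_0$ is a median of $\rho$, Borell's isoperimetric inequality and \eqref{e:transl} give
\[
\Prob\big(\rho>K_0(\rho_0+\sigma R)\big)\le e^{-R^2/2}\qquad(R>0).
\]
So $\E e^{\Lambda\rho^2}<\infty$ once $2\Lambda K_0^2\sigma^2<1$. Taking $N$ larger still, we obtain
\begin{equation}\label{e:bad}
\Prob(|v|>L_1)+\Prob\big(\eps\rho>\theta_0/(2K_0)\big)=\tO(e^{-L_1^2/4t}).
\end{equation}

\smallskip
\emph{Step 4: localization of the density.}
Let $\Omega$ be the event that $v=\Theta(z,\eta)$ for some $(z,\eta)$ and that $\eps\rho(\omega')\le\theta_0$, where $\omega'=\omega-h_z/\eps$. On $\Omega$, Lemma \ref{l:ito} gives $\xi_1=\Phi_{\omega'}(v+h_z,\eps\rho(\omega'))$. For fixed $z$, apply the Cameron--Martin formula, and then change variables from $\eta$ to $y'$. This shows that $\Prob(\Omega,\,\xi_1\in dy')$ has on $U$ the density
\[
q_t(y')=(4\pi t)^{-N/2}\int_Z\E\Big[\mathbf 1_{\eps\rho\le\theta_0}\,e^{-\omega(h_z)/\eps-|h_z|^2/4t}\,\big(e^{-S/t}K\big)(z,h_z,\eps\rho,y')\Big]dz .
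\]
The Cameron--Martin factor has expectation one and $S\ge0$. Hence $\|q_t\|_{C^l(U)}=\tO(1)$ for every $l$.

By \eqref{e:transl}, \eqref{e:tube}, \eqref{e:small} and \eqref{e:hz}, the event $\{\xi_1\in U\}\setminus\Omega$ lies in the union of the two events in \eqref{e:bad}. Therefore $\varphi=p_t(x,\cdot)\mu'-q_t$ has $L^1(U)$ norm $\tO(e^{-L_1^2/4t})$. Combine this with \eqref{e:poly} and the interpolation inequality
\[
\|\varphi\|_{L^\infty(U)}\le C\|\varphi\|_{L^1(U)}^{l/(l+n)}\|\varphi\|_{C^l(U)}^{n/(l+n)}.
\]
For $l$ large we get $p_t(x,y)=q_t(0)+O(e^{-L^2/4t})$.

\smallskip
\emph{Step 5: the amplitude.}
Define $Q$ by Taylor's formula:
\[
S(z,h_z,\theta,0)=S_0(z,h_z)+\theta\,\partial_\theta S(z,h_z,0,0)+\theta^2Q(z,\theta).
\]
We claim that, for each $z$, almost surely
\begin{equation}\label{e:lin}
\rho\,\partial_\theta S(z,h_z,0,0)=-\tfrac12\omega(h_z).
\end{equation}
For the approximations we have $\dot\omega_j\in V^\perp$ and $\Phi_{\omega_j}(g,\theta)=F(g+\theta\dot\omega_j/\rho(\omega_j))+O(\theta^2)$. So \eqref{e:lin} holds for $\omega_j$ by \eqref{e:hz}. The right sides converge in $L^2$. The left sides converge almost surely, because $\Phi_{\omega_j}\to\Phi_\omega$ with uniformly bounded second derivatives. This proves the claim.

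By \eqref{e:lin} and $\eps^2=2t$, the linear term of $S/t$ cancels $\omega(h_z)/\eps$ in $q_t(0)$. We obtain \eqref{e:red} with
\[
G(z,\theta)=(4\pi)^{-N/2}K(z,h_z,\theta,0)\,e^{-2\rho^2Q(z,\theta)} .
\]
Positivity is clear. The symmetry follows from $\Phi_{-\omega}(g,\theta)=\Phi_\omega(g,-\theta)$.

It remains to check that $C_*$ is uniform. Dilate the charts of $Z$ by a factor depending on $N$. Since the number of differentiations used above is fixed, we can arrange that $z$, $R_z$ and $h_z$ are uniformly tame in the new coordinates. The same holds for $\operatorname{jac}/C_N$ with a suitable $C_N$, because $\operatorname{jac}$ is a polynomial in $\eta$. By Lemmas \ref{l:tame} and \ref{l:ito}, $Q$ and $K/C_N$ are then uniformly tame. In particular $|Q|\le C'$ with $C'$ uniform. On $[-C',C']$, the $j$th derivative of $u\mapsto e^{-2\rho^2u}$ is at most $j!\,e^{(2C'+2)\rho^2}$. One more application of Lemma \ref{l:tame} gives \eqref{e:G}.
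\end{proof}

\subsection{Proof of Theorem \ref{t:smooth}}
Apply Proposition \ref{p:red} with any $L\in(d,\lab)$ and $\Lambda=C_*+1$. The set $\Gamma=\{f=d^2/4\}$ is a compact Morse--Bott manifold of dimension $r$. Locally it is cut out by $N-n-r$ partial derivatives of $f$ with independent differentials. So $\Gamma$ and the nearest-point projection onto it are tame.

Choose tame local coordinates $(z',z'')$ on $Z$ in which $z'$ is this projection and $\Gamma=\{z''=0\}$. Then $f=d^2/4+\langle\mathsf Az'',z''\rangle$ for a tame positive definite matrix $\mathsf A$. Replacing $z''$ by $\mathsf A^{1/2}z''$, we may assume $f=d^2/4+|z''|^2$.

Split $\Gamma$ into finitely many Borel pieces, each relatively compact in such a chart. For small $\delta$, the set $\{f<d^2/4+\delta\}$ is the disjoint union of the tubes $|z''|^2<\delta$ over these pieces. Put $z''=\sqrt t\,w$. Up to an error $O(e^{-\gamma/t})$ with $\gamma>0$, the function $P(t)$ is a finite sum of integrals
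\[
\int dz'\int e^{-|w|^2}\,\E\big[\mathbf 1_{t|w|^2<\delta,\ \eps\rho\le\theta_0}\,\widetilde G(z',\sqrt t\,w,\eps\rho)\big]\,dw .
\]
Here $\widetilde G$ is $G$ times a positive Jacobian. It satisfies \eqref{e:G} with a larger constant in place of $C_*^j$, of the form $C^j$.

Put $\varrho=\sqrt t(|w|+2\rho)$. Replace the expression in brackets by the Taylor polynomial of $\widetilde G$ of degree less than $2J$ in $(z'',\theta)$, without the indicator. Where the indicator is one, the error is at most
\[
C^{2J+1}m_{2J+c}\,\varrho^{2J}e^{C_*\rho^2}.
\]
Where it is zero, $\varrho$ is bounded below, so the polynomial itself obeys this bound with a larger $C$. Moreover $(|w|+2\rho)^{2J}\le C^JJ!\,e^{|w|^2/2+\rho^2}$. The integrated error is therefore at most $A^{J+1}J!\,m_{2J+c}t^J$. The same bound absorbs $e^{-\gamma/t}\le J!(t/\gamma)^J$.

Terms of odd degree integrate to zero, by $w\mapsto-w$ and the symmetry of $G$. The terms of degree $2j$ give $C_jt^j$. Finally $C_0>0$ because $G(z,0)>0$. \qed

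\subsection{Proof of Theorem \ref{t:global}}
Now $m_j=1$. Apply Proposition \ref{p:red} with $\Lambda$ so large that
\[
R_0:=(\Lambda-C_*)/(8C_*^2)\ge L^2.
\]
By the \L ojasiewicz gradient inequality, the analytic function $f$ has finitely many critical values on a compact set. So $\mathcal L$ is finite.

Let $\GG(z,t)$ be the expectation in \eqref{e:red}, and put
\[
\GG_j(z)=\frac{2^j}{(2j)!}\,\E\big[\rho^{2j}\partial_\theta^{2j}G(z,0)\big].
\]
We have $\E[\rho^{2j}e^{C_*\rho^2}]\le Cj!(\Lambda-C_*)^{-j}$. Also, $\mathbf 1_{|\theta|\le\theta_0}G$ differs from its Taylor polynomial in $\theta$ of degree less than $2J$ by at most $C(2C_*\theta)^{2J}e^{C_*\rho^2}$. This holds for all real $\theta$, since $C_*\theta_0\ge1$. With \eqref{e:G} and the symmetry of $G$, we get
\begin{equation}\label{e:symb}
\|D^i\GG_j\|\le C(2C_*)^i\,i!\,j!\,R_0^{-j},\qquad\Big|\GG(z,t)-\sum_{j<J}\GG_j(z)t^j\Big|\le CJ!\,(t/R_0)^J .
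\end{equation}
Thus $\widehat\GG(z,\zeta)=\sum_j\GG_j(z)\zeta^j/j!$ is analytic on $Z\times(-R_0,R_0)$. We claim that
\begin{equation}\label{e:lap}
\GG(z,t)=\frac1t\int_0^{L^2/4}e^{-\zeta/t}\widehat\GG(z,\zeta)\,d\zeta+\tO(e^{-L^2/4t}).
\end{equation}
Take $J=\lfloor R_0/t\rfloor$, so that $J!(t/R_0)^J=\tO(e^{-R_0/t})$. On $[0,L^2/4]$ the terms $j\ge J$ of $\widehat\GG$ sum to $O(4^{-J})$. The other terms are bounded on $[0,\infty)$ by $CJ(1+(\zeta/R_0)^J)$. Extending their integral to $[0,\infty)$ therefore costs $\tO(e^{-L^2/4t})$, and it gives $\sum_{j<J}\GG_jt^j$. So \eqref{e:lap} follows from \eqref{e:symb}.

Insert \eqref{e:lap} in \eqref{e:red} and discard the region $f+\zeta>L^2/4$. We obtain \eqref{e:global} with
\begin{equation}\label{e:B}
\kappa=\frac{N+1}2,\qquad B(E)=\int_{\{f\le E\}}\widehat\GG\big(z,E-f(z)\big)\,dz .
\end{equation}

(a) Let $E_*$ be a regular value of $f$. In \eqref{e:B}, the integral over the fixed set $\{f\le E_*\}$ is analytic in $E$. The flow of $\nabla f/|\nabla f|^2$ identifies the region between the levels $E_*$ and $E$ analytically with the product of an interval and the compact manifold $\{f=E_*\}$. The integral over that region is thus analytic too.

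(b) We use the following theorem \cite{CLR}, \cite[Theorem 1.3]{CM}. If a globally subanalytic function is integrable in some of its variables, its integral is a finite sum of products of globally subanalytic functions of the others and of logarithms of such functions.

This applies to \eqref{e:B}, once $\{f\le L^2/4\}$ is cut into finitely many semianalytic pieces that are relatively compact in analytic charts. A globally subanalytic function of one variable has a convergent Laurent--Puiseux expansion on either side of each point. Negative powers do not survive in $B$, because $B$ is bounded. This proves (b).

(c) Here $a=(N-n-r)/2>0$. Put $E_*=\ell^2/4$. Let $\chi$ be a real cutoff equal to one near $E_*$, supported in a small interval with no other critical value. Integration by parts in $\zeta=E-f(z)$ gives, as $\tau\to+\infty$,
\[
\int e^{-i\tau E}\chi B\,dE\sim\sum_{j\ge0}(i\tau)^{-j-1}\int_Ze^{-i\tau f}\,\partial_\zeta^j\big[\chi(f+\zeta)\widehat\GG(z,\zeta)\big]_{\zeta=0}\,dz .
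\]
The amplitudes are real, and the first is positive on the critical set. By Morse--Bott stationary phase the right side has an expansion
\[
e^{-i\tau E_*}\,i^{\iota}\sum_{j\ge0}\gamma_j(i\tau)^{-a-1-j},\qquad\gamma_j\in\R,\quad\gamma_0>0.
\]
For $\tau>0$, the Fourier transform of $\zeta^je_a(\zeta)$ is a nonzero real multiple of $i^\iota(i\tau)^{-a-1-j}$. Negative $\tau$ follow by conjugation.

Hence there is a real formal series $\beta_1$, with $\beta_1(0)\ne0$, such that subtracting $e_a$ times a long enough partial sum of $\beta_1$ makes $B(E_*+\zeta)$ as differentiable as we wish. So $B(E_*+\zeta)\sim\beta_0+e_a\beta_1$ on both sides, with the same formal series $\beta_0$. These asymptotic expansions coincide with the convergent ones in (b).

If $a$ is an integer and $e_a=\zeta_+^a$, the left side shows that $\beta_0$ converges, and the right side then shows that $\beta_1$ does. In the other cases $\beta_0$ and $e_a\beta_1$ involve different monomials, so both converge. \qed

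\subsection{Proof of Theorem \ref{t:borel}}
Since $\mathcal L$ is finite, $\delta_*>0$. Take $\delta<\delta'<\delta_*$ and $L<\ell_1$ with $L^2/4>d^2/4+\delta'$. Minimizers have index zero, and $B$ vanishes below $d^2/4$. By (a) and (c),
\[
B_0(\zeta):=B(d^2/4+\zeta)=\zeta^a\beta(\zeta),
\]
with $\beta$ analytic on $[0,\delta']$. Let $I^\alpha$ be convolution with $\zeta_+^{\alpha-1}/\Gamma(\alpha)$. For an integer $l>a$,
\[
I^{l-a}B_0(\zeta)=\frac{\zeta^l}{\Gamma(l-a)}\int_0^1(1-u)^{l-a-1}u^a\beta(\zeta u)\,du .
\]
So $b=(d/d\zeta)^lI^{l-a}B_0$ is analytic on $[0,\delta']$, and $I^ab=B_0$ there.

Extend $b$ by zero beyond $\delta'$. Then $I^ab$ has polynomial growth, and its Laplace transform at $1/t$ is $t^a$ times that of $b$. Since $a-\kappa-1/2=-(n+r)/2-1$, formula \eqref{e:global} becomes
\[
P(t)=\frac1t\int_0^{\delta'}e^{-\zeta/t}b(\zeta)\,d\zeta+\tO(e^{-\delta'/t}).
\]
This implies \eqref{e:borel}. Watson's lemma gives $b^{(j)}(0)=C_j$, so $b$ does not depend on the choices made. \qed

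\subsection{The wave kernel}
The function $B$ has an intrinsic meaning. On compact smooth manifolds, Letrouit \cite{Let}, following Melrose, showed that before time $\lab$ the wave kernel from $x$ to $y$ is smooth away from the lengths of normal geodesics. He also asked for an analogue of Hadamard's parametrix. For analytic structures and fixed endpoints we get analyticity, and a convergent expansion at each singularity.

\begin{corollary}
In Theorem \ref{t:global}, the distribution $w(s)=\cos(s\sqrt{-\Delta})(x,y)$ equals $\frac{\sqrt\pi}{2}\,s\,B^{(\kappa)}(s^2/4)$ on $0<s<L$.
\end{corollary}

\begin{proof}
By the subelliptic estimates, $w$ is an even tempered distribution. Let $T$ be its image under $s\mapsto s^2/4$. The spectral theorem gives $\langle T,e^{-E/t}\rangle=\sqrt{4\pi t}\,p_t(x,y)$.

Let $\varphi(\lambda)$ be the Laplace transform of $T-\sqrt{4\pi}\,(B\mathbf 1_{[0,L^2/4]})^{(\kappa)}$. Then $e^{\lambda L^2/4}\varphi(\lambda)$ has exponential type on $\operatorname{Re}\lambda\ge1$. It is polynomially bounded on the boundary line, and on $[1,\infty)$ by \eqref{e:global}. By the Phragm\'en--Lindel\"of principle in the two quadrants, it is polynomially bounded on the half-plane. The Paley--Wiener theorem shows that the difference vanishes below $L^2/4$.
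\end{proof}

\section{The bi-Heisenberg group}\label{s:bi}

This is $\R^5$ with Lebesgue measure and the orthonormal frame
\[
\partial_{x_i}-\tfrac{\alpha_i}2y_i\partial_z,\qquad\partial_{y_i}+\tfrac{\alpha_i}2x_i\partial_z\qquad(i=1,2),
\]
where $\alpha_1\ge\alpha_2\ge0$ and $\alpha_1>0$. Abnormal curves from the origin are constant if $\alpha_2>0$. They lie in $\{x_1=y_1=z=0\}$ if $\alpha_2=0$. So $\lab=\infty$ on the whole cut locus computed in \cite{BBN}, and Theorem \ref{t:global} applies there for every $L>d$.

Let $\alpha_1=\alpha_2=1$ and $q=(0,0,0,0,1)$. The squared lengths of the geodesics from $0$ to $q$ are $4\pi j$, $j\ge1$, so $\delta_*=\pi$. By \cite{BBN}, $d$ is clean of dimension $3$, and
\[
p_t(0,q)=\frac{\pi\coth(\pi/2t)-2t}{32\pi t^4(\cosh(\pi/t)-1)}.
\]
Expanding gives
\begin{equation}\label{e:bi}
P(t)=\Big(\frac1{16}-\frac t{8\pi}\Big)+\Big(\frac14-\frac t{4\pi}\Big)e^{-\pi/t}+O(e^{-2\pi/t}).
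\end{equation}
Thus $b(\zeta)=1/16-\zeta/(8\pi)$, and the first term that $b$ misses has exactly the order $e^{-\delta_*/t}$.

\section{What cannot be improved}\label{s:sharp}

We prove Theorem \ref{t:sharp}. Below, $\beta,\beta_1,\beta_2$ are independent standard Brownian bridges on $[0,1]$. We use twice the following uniqueness property: if $B$ satisfies (a) and (b), and its Laplace integral is $\tO(e^{-E_*/t})$, then $B=0$ almost everywhere below $E_*$. Indeed, at the left end of its support $B$ has a nonzero leading term, which determines the size of the integral.

\subsection{Proof of (i)}
Put
\[
U(u)=\int_0^\infty\frac{e^{-v}\,dv}{1+v^{2s-2}u^2}.
\]
Then $|U^{(j)}|\le j!\,\Gamma(1+(s-1)j)$, so $U$ is Gevrey of order $s$. Its Taylor series is $\sum_j(-1)^j\Gamma(1+(2s-2)j)u^{2j}$. The solution of $\psi''=U\psi$, $\psi(0)=1$, $\psi'(0)=0$ is positive and Gevrey of order $s$.

On $(\R,\psi^2du)$ the Laplacian is conjugate to $\partial_u^2-U$. By the Feynman--Kac formula, its heat kernel at $(0,0)$ is
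\[
(4\pi t)^{-1/2}\,\E\exp\Big(-t\int_0^1U(\sqrt{2t}\,\beta)\Big).
\]
The exponent expands in powers of $-t$ with nonnegative coefficients, so the expectation does too. Keeping only the linear term of the exponential, we see that the coefficient of $(-t)^{j+1}$ is at least
\[
2^j\,\Gamma(1+(2s-2)j)\,\E\int_0^1\beta^{2j}=\Gamma(1+(2s-2)j)\,\frac{j!}{2j+1}.
\]

Take the product of this weighted line with the isotropic bi-Heisenberg group, and the points $(0,0)$ and $(0,q)$. Then $\lab=\infty$ and $d$ is clean of dimension $3$. The heat kernels multiply. By \eqref{e:bi}, the second series also has nonnegative coefficients in $-t$, and its constant term is positive. Stirling's formula gives the claim. \qed

\subsection{Proof of (ii)}
Suppose that such a $b$ exists. Decreasing $\delta$, we may assume $d^2/4+\delta=L^2/4$ with $\ell_1<L<\lab$. As in the proof of Theorem \ref{t:borel}, the Laplace integral of $B_0-I^ab$ over $[0,\delta]$ is $\tO(e^{-\delta/t})$. By uniqueness, $B_0=I^ab$, which is analytic at $\delta_*$. This contradicts Theorem \ref{t:global}(c). \qed

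\subsection{Proof of (iii)}
We let the parameter $\alpha_2$ of the bi-Heisenberg group vary with the point, and add a Euclidean direction. On $\R^6$ with Lebesgue measure take the orthonormal frame
\[
\partial_{x_1},\quad\partial_{y_1}+x_1\partial_z,\quad\partial_{x_2},\quad\partial_{y_2}+x_2^2\partial_z,\quad\partial_w .
\]
The structure is analytic, complete and of step two. Write $q(z,w)=(0,0,0,0,z,w)$.

Along an abnormal extremal, $p_z\ne0$, $p_{y_1}=-x_1p_z$ and $p_{y_2}=-x_2^2p_z$ are constant. So abnormal curves from the origin have $x_1=x_2=z=0$. The $w$-axis is such a curve. Therefore $\lab(0,q(z,w))=\infty$ if $z\ne0$, while $\lab=d=1$ for $q(0,1)$.

Put $V_1=\int\beta_1^2-(\int\beta_1)^2$ and $V_2=\int\beta_2^4-(\int\beta_2^2)^2$. Given the paths of $x_1$ and $x_2$, the other coordinates of the diffusion are Gaussian. The heat kernel is therefore
\begin{equation}\label{e:ex}
\tilde p_t(0,q(z,w))=C\,t^{-7/2}e^{-w^2/4t}\,\E\Big[(V_1+2tV_2)^{-1/2}\exp\Big(-\frac{z^2}{8t^2(V_1+2tV_2)}\Big)\Big].
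\end{equation}
The Fourier series of $\beta_1$ gives the classical identity $\E e^{-\tau^2V_1/2}=(\tau/2)/\sinh(\tau/2)$. Hence
\[
\E V_1^{-j-1/2}=\frac{2^{1/2-j}}{\Gamma(j+1/2)}\int_0^\infty\tau^{2j}\frac{\tau/2}{\sinh(\tau/2)}\,d\tau .
\]
This is finite. It is at least $\gamma^{j+1}j!$ for some $\gamma>0$, since $(\tau/2)/\sinh(\tau/2)\ge\tau e^{-\tau/2}$.

Next write $\beta_2(s)=g\sqrt2\sin(\pi s)/\pi+\tilde\beta(s)$, with $g$ standard normal and independent of $\tilde\beta$. If $\sup|\tilde\beta|$ is at most its median and $|g|$ is large, then $V_2\ge\gamma g^4$. So $\E V_2^j\ge\gamma^{j+1}j!^2$, after decreasing $\gamma$.

For $z=0$, Taylor's formula shows that the expectation in \eqref{e:ex} has the asymptotic expansion $\sum_j\tilde C_jt^j$, where
\[
\tilde C_j=2^j\binom{-1/2}{j}\,\E V_1^{-j-1/2}\,\E V_2^j,\qquad|\tilde C_j|\ge\gamma^{j+1}j!^3
\]
for some $\gamma>0$.

Suppose that $\tilde p_t(0,q(0,1))$ had a representation \eqref{e:global} with $L>1$, satisfying (a) and (b). Replacing $B$ by its primitive raises $\kappa$ by one and preserves these properties, so we may assume $\kappa\ge4$. By uniqueness, $B$ vanishes below $1/4$. Comparing asymptotic expansions, we find that the convergent expansion of $B(1/4+\zeta)$ would be
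\[
C\sum_j\frac{\tilde C_j}{(j+\kappa-4)!}\,\zeta^{j+\kappa-4}.
\]
This series diverges, which settles the case $\lab=d$.

Now choose $z_0>0$ so small that $q(z_0,0)$ is at distance less than one from the origin. Let $M$ be the quotient of $\R^6$ by the translation $(z,w)\mapsto(z-z_0,w+1)$. Let $x$ and $y$ be the images of $0$ and $q(z_0,0)$. The lifts of $y$ are $q_j=q((1-j)z_0,j)$, $j\in\mathbb Z$. Only $q_1$ is reached from the origin by an abnormal curve, so $d<\lab=1$.

We have $p_t(x,y)=\sum_j\tilde p_t(0,q_j)$. By \eqref{e:ex}, the terms with $|j|\ge2$ sum to $\tO(e^{-1/t})$. Theorem \ref{t:global} applies to $q_0$ and $q_{-1}$ with arbitrarily large $L$. Suppose that $p_t(x,y)$ had a representation with $L>1$; we may assume $L<2$. After equalizing the integers $\kappa$, subtraction would give a representation of $\tilde p_t(0,q_1)$. We have just excluded this. \qed

\end{document}
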